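\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=0.9in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A one-step construction of regular operators extending (pseudo)metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{54C20, 54C35, 54E20, 54E35}

\begin{abstract}
A short proof is given of Banakh's theorem: if $X$ is a closed subset of a stratifiable space $Y$ and $|X|\ge2$, then some regular extension operator $T:\IR^{X\times X}\to\IR^{Y\times Y}$ preserves continuous functions, pseudometrics and metrics, and is continuous in the uniform, pointwise and compact-open topologies. The operator consists of one integral followed by one convex combination of four terms. The assertions on dominating, admissible, complete and totally bounded metrics are proved too, the one on complete metrics without assuming that $X$ is compact.
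\end{abstract}

\maketitle

Suppose that $X$ is a closed subspace of a metrizable space $Y$. Hausdorff \cite{Ha} showed that admissible metrics extend from $X$ to $Y$, and Dugundji \cite{Du} showed that continuous functions extend by means of a linear operator. Borges \cite{Bo} carried the latter result over to stratifiable spaces.

Bessaga \cite{Be} asked whether metrics, too, can be extended linearly. For metrizable compacta this was settled by Banakh \cite{Ba} and Pikhurko \cite{Pi}, and a very short solution using measurable functions was found by Zarichnyi \cite{Za}. Banakh's theorem \cite[Theorem 3.1]{Ba} says much more. It covers all stratifiable spaces and all functions on $X\times X$, and its operator is also continuous for pointwise convergence. The proof in \cite{Ba} rests on infinitely iterated squeezed joins.

The simplest proof of the general theorem known to us is that of Banakh and Bessaga \cite{BB}, who replaced the joins by the Hartman--Mycielski step functions \cite{HM}. Integration of step functions gives an operator $S$ that preserves pseudometrics but not metrics. To separate the points of $Y$, both \cite{Ba} and \cite{BB} follow an idea of Pikhurko. They take a sequence of finer and finer covers of $Y$, attach the covers to $X$ as discrete spaces, map $Y$ into a join or a step function space over the enlarged space once for each cover, and sum the resulting series of operators. The last section of \cite{BB} gives two direct corrections of $S$ that need no series, but one of them does not preserve constants and the other is not positive.

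Our aim is to show that a direct correction exists which loses nothing. We prove the whole of Banakh's theorem (Theorem~\ref{t:main} below) with $T=R\circ S$, where $R$ is given by the four-term formula \eqref{R}.

The idea is to attach the space $Y$ itself, with a continuous metric $d\le1$, in place of its covers. For two fixed points $a,b\in X$, the expression $d\cdot q(a,b)+(1-d)\cdot q(a,a)$ is a convex combination of values of the function $q$, and when $q$ is a pseudometric it is just a multiple of $d$. This removes the sequence of covers, the series and all auxiliary topological spaces. The single lower bound in \eqref{est} then accounts for metrics, domination and completeness.

The remaining ingredients are taken from earlier work. The operator $S$ is that of \cite{BB}, and Lemma~\ref{l:system} is essentially due to Dugundji and Borges. We prove what we need about both, so that only standard facts of general topology are quoted. The origin of the terms of \eqref{R} is explained in Remark~\ref{r:origin}.

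\section{The four-term formula}\label{s:R}

Throughout, $X$ is a closed subset of a space $Y$, $W=Y\setminus X$, and $a,b$ are distinct points of $X$. Functions and (pseudo)metrics are not assumed to be continuous. For $p\in\IR^{Z\times Z}$ and $A\subset Z$ put $\|p\|_A=\sup_{A\times A}|p|$ and $\|p\|=\|p\|_Z$. A linear operator is \emph{regular} if it is positive and sends the constant $1$ to the constant $1$. An \emph{extension operator} $T:\IR^{X\times X}\to\IR^{Y\times Y}$ is one with $T(p)=p$ on $X\times X$ for all $p$.

In this section we assume given a continuous metric $d\le1$ on $Y$ and a continuous function $r:Y\to[0,\frac12]$ with $r^{-1}(0)=X$. For $q\in\IR^{Y\times Y}$ let
$$
m(y)=\tfrac12q(y,a)+\tfrac12q(y,b),\qquad
e(y,y')=d(y,y')\,q(a,b)+\bigl(1-d(y,y')\bigr)\,q(a,a).
$$
Writing $s=r(y)$, $s'=r(y')$ and $v^+=\max\{v,0\}$, define
\begin{equation}\label{R}
R(q)(y,y')=(1-\max\{s,s'\})\,q(y,y')+(s'-s)^+m(y)+(s-s')^+m(y')+\min\{s,s'\}\,e(y,y').
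\end{equation}

\begin{remark}\label{r:origin}
The four coefficients are those of the ``great magic formula'' of \cite{Ba}, which develops Bessaga's formula for squeezed cones (see \cite{Be}). The half-sum $m$ also occurs in \cite{Ba} and \cite{BB}. The new entry is $e$, which takes over the role of the discrete metrics on all the covers used there.
\end{remark}

\begin{lemma}\label{l:R1}
The operator $R:\IR^{Y\times Y}\to\IR^{Y\times Y}$ is regular and preserves continuous functions. Moreover, $R(q)=q$ on $X\times X$, and $\|R(q)\|_A\le\|q\|_{A\cup\{a,b\}}$ for every $A\subset Y$.
\end{lemma}

\begin{proof}
The coefficients in \eqref{R} are continuous and non-negative, their sum is $1$, and the first of them equals $1$ on $X\times X$. The entries they multiply are convex combinations of values of $q$ on $\{y,y',a,b\}^2$, and are continuous if $q$ is.
\end{proof}

\begin{lemma}\label{l:R2}
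If $q$ is a pseudometric on $Y$, then so is $R(q)$, and
\begin{equation}\label{est}
\tfrac12q(y,y')+\tfrac12q(a,b)\,r(y)\,d(y,y')\le R(q)(y,y')
\le q(y,y')+\|q\|\bigl(|r(y)-r(y')|+d(y,y')\bigr),
\end{equation}
the upper bound being asserted for bounded $q$.
\end{lemma}

\begin{proof}
Put $c=q(a,b)$. Then $e=cd$, and the triangle inequality for $q$ gives
\begin{equation}\label{m}
|m(y)-m(y')|\le q(y,y')\le m(y)+m(y'),\qquad c\le2m(y).
\end{equation}
For $\tau\in[0,1]$ call a point $y$ \emph{near} if $r(y)\le\tau$, and \emph{far} otherwise. Let $q_\tau$ be the symmetric function that equals $q$ on pairs of near points, $cd$ on pairs of far points, and $m(y)$ on pairs consisting of a near point $y$ and a far point.

This is a pseudometric. A triangle with two near vertices $y,y'$ and one far vertex has sides $q(y,y')$, $m(y)$, $m(y')$. A triangle with one near vertex $y$ and two far vertices has sides $m(y)$, $m(y)$ and a third side at most $c$. In both cases the triangle inequalities follow from \eqref{m}, and for all other triangles they are those of $q$ or $cd$. Since $R(q)=\int_0^1q_\tau\,d\tau$, the function $R(q)$ is a pseudometric too.

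The first term of \eqref{R} is at least $\frac12q(y,y')$, because $r\le\frac12$. The entries $m(y)$, $m(y')$, $e(y,y')$ are each at least $\frac12c\,d(y,y')$, and their coefficients add up to $\max\{s,s'\}\ge r(y)$. This gives the lower bound. The upper bound follows from $m\le\|q\|$ and $e\le\|q\|d$.
\end{proof}

\section{Dugundji systems and the integral formula}\label{s:S}

Let $(\lambda_x)_{x\in X}$ be a continuous partition of unity on $W$ whose supports $\supp\lambda_x$ (closures are taken in $W$) form a locally finite family in $W$. Define finite subsets of $X$ by
$$
u(y)=\{x\in X: y\in\supp\lambda_x\}\ \text{ for }y\in W,\qquad u(y)=\{y\}\ \text{ for }y\in X,
$$
and put $u(A)=\bigcup_{y\in A}u(y)$. We call $(\lambda_x)$ a \emph{Dugundji system} if
\begin{itemize}
\item[(D)] whenever $U\subset Y$ is open and $x_0\in U\cap X$, we have $u(y)\subset U$ for all $y$ in some neighborhood of $x_0$ in $Y$.
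\end{itemize}
Fix such a system. By local finiteness, $u(y)\subset u(y_0)$ for all $y$ in a neighborhood of any given $y_0\in W$. Together with (D), this shows that $u$ is upper semicontinuous: the set $\{y:u(y)\subset U\}$ is open whenever $U$ is.

Order $X$ linearly. For each $y\in W$ the intervals
$$
I_x(y)=\Bigl[\,\sum_{z<x}\lambda_z(y),\ \sum_{z\le x}\lambda_z(y)\Bigr),\qquad x\in u(y),
$$
partition $[0,1)$. For $t\in[0,1)$ define $h_t:Y\to X$ by $h_t(y)=x$ if $y\in W$ and $t\in I_x(y)$, and by $h_t(y)=y$ if $y\in X$. Thus $t\mapsto h_t(y)$ is a step function with values in $u(y)$ and fewer than $|u(y)|$ jumps. Following \cite{BB}, put
$$
S(p)(y,y')=\int_0^1p\bigl(h_t(y),h_t(y')\bigr)\,dt,\qquad p\in\IR^{X\times X}.
$$

\begin{lemma}\label{l:S1}
$S$ is a regular extension operator that preserves pseudometrics, and $\|S(p)\|_A\le\|p\|_{u(A)}$ for every $A\subset Y$. If $A$ is finite or compact, then so is $u(A)$.
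\end{lemma}

\begin{proof}
Only compactness needs an argument. Given an open cover of $u(A)$, let $U$ range over the finite unions of its members. The open sets $\{y:u(y)\subset U\}$ cover $A$. Finitely many of them suffice, and the corresponding sets $U$ cover $u(A)$.
\end{proof}

\begin{lemma}\label{l:S2}
If $p$ is continuous, then so is $S(p)$.
\end{lemma}

\begin{proof}
Fix $y_1,y_2\in Y$ and $\e>0$, and let $F=u(y_1)\cup u(y_2)$. As $F$ is finite, its points $x$ have open neighborhoods $O_x$ in $X$ such that $|p-p(x,x')|<\e$ on $O_x\times O_{x'}$ for all $x,x'\in F$. We claim that for all $z_i$ in a neighborhood of $y_i$ ($i=1,2$),
$$
u(z_i)\subset\bigcup_{x\in F}O_x,\quad\text{and}\quad h_t(z_i)\in O_{h_t(y_i)}\ \text{ for all $t$ outside a set of measure less than $\e$.}
$$
If $y_i\in X$, it is enough that $u(z_i)\subset O_{y_i}$, so (D) applies. If $y_i\in W$, then $u(z_i)\subset u(y_i)$ for $z_i$ near $y_i$. Moreover, the endpoints of the finitely many intervals $I_x(\cdot)$, $x\in u(y_i)$, are continuous functions on $W$. So the measure of $\{t:h_t(z_i)=h_t(y_i)\}$ tends to $1$ as $z_i\to y_i$, and the claim follows.

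For such $z_1,z_2$, the integrands of $S(p)(z_1,z_2)$ and $S(p)(y_1,y_2)$ differ by less than $\e$ outside a set of measure less than $2\e$, and by less than $2\|p\|_F+\e$ everywhere. Hence the integrals differ by at most $\e(1+4\|p\|_F)$.
\end{proof}

\begin{lemma}\label{l:S3}
If for some $k\in\IN$ we have $|u(y)|\le k$ for all $y\in Y$, then $S$ preserves totally bounded pseudometrics.
\end{lemma}

\begin{proof}
Let $p$ be totally bounded, $\e>0$ and $N\in\IN$. Partition $X$ into finitely many pieces of $p$-diameter at most $\e$. Call $y,y'\in Y$ equivalent if, for each $j=0,\dots,N-1$, the points $h_{j/N}(y)$ and $h_{j/N}(y')$ lie in the same piece. There are finitely many equivalence classes. The functions $t\mapsto h_t(y)$ and $t\mapsto h_t(y')$ are both constant on all but at most $2k$ of the intervals $[\frac jN,\frac{j+1}N)$. So each class has $S(p)$-diameter at most $\e+2k\|p\|/N$, which can be made arbitrarily small.
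\end{proof}

\section{The operator extending metrics}

A Hausdorff space is \emph{stratifiable} if one can assign to each open set $U$ open sets $U_1,U_2,\dots$ with $\overline{U_n}\subset U=\bigcup_nU_n$, in such a way that $U\subset V$ implies $U_n\subset V_n$ for all $n$. Passing to finite unions, we may assume that $U_n\subset U_{n+1}$. Metrizable spaces are stratifiable. We shall use two standard facts.
\begin{itemize}
\item[(F1)] Every subspace of a stratifiable space is paracompact, and every stratifiable space carries a continuous metric (see \cite{Ce} and \cite[Lemma 8.2]{Bo}).
\item[(F2)] For every open cover $(V_x)$ of a paracompact Hausdorff space $W$ there is a partition of unity $(\lambda_x)$ with a locally finite family of supports and $\supp\lambda_x\subset V_x$. If $\dim W<k$, it can be chosen so that each point lies in at most $k$ supports (see \cite[\S5.1]{En} and Dowker's theorem on shrinkings of locally finite covers in \cite[\S7.2]{En}).
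\end{itemize}

A metric $p$ on a space $Z$ is \emph{dominating} if its topology contains that of $Z$, that is, if $p(z_n,z)\to0$ implies $z_n\to z$. It is \emph{admissible} if it is dominating and continuous. An operator is \emph{tricontinuous} if it is continuous for each of the uniform, pointwise and compact-open topologies. As in \cite{Ba}, the last one is understood as the topology of uniform convergence on compact sets.

\begin{theorem}\label{t:main}
Let $X$ be a closed subset of a stratifiable space $Y$, with $|X|\ge2$. Then there is a regular tricontinuous extension operator $T:\IR^{X\times X}\to\IR^{Y\times Y}$ that preserves bounded functions, continuous functions, pseudometrics and metrics, and, if $Y$ is metrizable, also dominating metrics and admissible metrics. In addition, $T$ can be chosen to satisfy either one of the following:
\begin{enumerate}
\item if $Y$ is completely metrizable, then $T$ preserves complete admissible metrics;
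\item if $Y$ is separable and $\dim(Y\setminus X)<\infty$, then $T$ preserves totally bounded pseudometrics.
\end{enumerate}
\end{theorem}

By (F1), fix a continuous metric $d\le1$ on $Y$. Take it admissible if $Y$ is metrizable, and also complete in case (1). In case (2) the separable metric space $(Y,d)$ embeds in the Hilbert cube, so we may replace $d$ by a topologically equivalent totally bounded metric.

\begin{lemma}\label{l:system}
There exist a continuous function $r:Y\to[0,\frac12]$ with $r^{-1}(0)=X$ and a Dugundji system. If $\dim W<k$, where $k\ge1$, we can have $|u(y)|\le k$ for all $y$. If $d$ is admissible, we can also have
\begin{equation}\label{close}
2r(y)=d(y,X)\quad\text{and}\quad d(y,x)\le4r(y)\quad\text{for all $y\in Y$ and $x\in u(y)$.}
\end{equation}
\end{lemma}

\begin{proof}
We define an open cover $(V_x)_{x\in X}$ of $W$ and take $(\lambda_x)$ from (F2). This takes care of the bound on $|u(y)|$.

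If $d$ is admissible, put $r(y)=\frac12d(y,X)$ and $V_x=\{y\in W:d(y,x)<2d(y,X)\}$. Then \eqref{close} holds. So does (D), since $d(x,x_0)\le3d(y,x_0)$ for $x_0\in X$ and $x\in u(y)$.

In general, for $x\in X$ put $B_0(x)=Y$ and $B_n(x)=Y\setminus\overline{(Y\setminus\{x\})_n}$ for $n\ge1$. These are open neighborhoods of $x$. If $U$ is open and $x\notin U$, then $U_n\subset(Y\setminus\{x\})_n$, and therefore
\begin{equation}\label{B}
U_n\cap B_n(x)=\emptyset\qquad(x\notin U,\ n\ge1).
\end{equation}
Let $G_n=\bigcup_{x\in X}B_n(x)$. By \eqref{B} with $U=W$, we have $\bigcap_nG_n=X$. By normality there are continuous functions $\varphi_n:Y\to[0,1]$, $n\ge1$, equal to $0$ on $X$ and to $1$ outside $G_n$. Put
$$
r=\sum_{n\ge1}2^{-n-1}\varphi_n,\qquad V_x=\bigcup_{n\ge0}\{y\in B_n(x):\varphi_{n+1}(y)>\tfrac12\}.
$$
Then $r^{-1}(0)=X$. The open sets $V_x\subset W$ cover $W$, because every $y\in W$ lies in $G_n\setminus G_{n+1}$ for some $n\ge0$.

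To check (D), choose $j$ with $x_0\in U_j$, and consider the neighborhood
$$
O=\{y\in U_j:\varphi_1(y),\dots,\varphi_j(y)<\tfrac12\}
$$
of $x_0$. For $y\in O\cap X$ we have $u(y)=\{y\}\subset U$. If $y\in O\cap W$ and $x\in u(y)$, then $y\in V_x$, so $y\in B_n(x)$ for some $n\ge j$. As $y\in U_j\subset U_n$, \eqref{B} gives $x\in U$.
\end{proof}

With these data, Sections~\ref{s:R} and~\ref{s:S} provide the operators $R$ and $S$. Define
$$
T=R\circ S.
$$
By Lemmas~\ref{l:R1}, \ref{l:R2}, \ref{l:S1} and~\ref{l:S2}, $T$ is a regular extension operator that preserves continuous functions and pseudometrics, and
$$
\|T(p)\|_A\le\|p\|_{u(A)\cup\{a,b\}}\qquad\text{for all }A\subset Y.
$$
Taking $A=Y$, $A$ finite and $A$ compact, we see that $T$ preserves bounded functions and is tricontinuous.

In case (2), let $p$ be a totally bounded pseudometric. By \eqref{est} and Lemma~\ref{l:S3}, $T(p)$ is bounded above by a sum of three totally bounded pseudometrics, namely $S(p)$, $\|p\|\,|r(y)-r(y')|$ and $\|p\|d$. Hence $T(p)$ is totally bounded.

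Now let $p$ be a metric on $X$, and write $\rho=T(p)$ and $c=p(a,b)>0$. By \eqref{est},
\begin{equation}\label{key}
S(p)(y,y')+c\,r(y)\,d(y,y')\le2\rho(y,y').
\end{equation}
So $\rho(y,y')>0$ if $y\ne y'$ and one of the two points is outside $X$. Since $\rho=p$ on $X\times X$, it follows that $\rho$ is a metric. Two assertions remain.

\begin{lemma}\label{l:dom}
If $d$ is admissible and $p$ is dominating, then $\rho$ is dominating. Consequently, $T$ preserves admissible metrics.
\end{lemma}

\begin{proof}
Let $\rho(y,y_n)\to0$. If $y\notin X$, then $d(y,y_n)\to0$ by \eqref{key}. Suppose $y\in X$. Then $d(y_n,y)\ge2r(y_n)$, so \eqref{key} gives $c\,r(y_n)^2\le\rho(y_n,y)\to0$. The number $S(p)(y_n,y)$ is an average of the numbers $p(x,y)$, $x\in u(y_n)$. Hence some $x_n\in u(y_n)$ satisfies $p(x_n,y)\le S(p)(y_n,y)\le2\rho(y_n,y)$. As $p$ is dominating, $x_n\to y$. By \eqref{close}, $d(y_n,x_n)\le4r(y_n)\to0$, so $y_n\to y$.
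\end{proof}

\begin{lemma}\label{l:complete}
If $d$ and $p$ are complete and admissible, then $\rho$ is complete.
\end{lemma}

\begin{proof}
Let $(y_n)$ be $\rho$-Cauchy. Since $\rho$ is continuous, it suffices to find a subsequence that converges in $Y$. If $\liminf r(y_n)>0$, then $(y_n)$ is $d$-Cauchy by \eqref{key}, and so it converges. Otherwise pass to a subsequence with $r(y_n)\to0$ and $\sum_n\rho(y_n,y_{n+1})<\infty$. By monotone convergence and \eqref{key},
$$
\int_0^1\sum_np\bigl(h_t(y_n),h_t(y_{n+1})\bigr)\,dt=\sum_nS(p)(y_n,y_{n+1})<\infty.
$$
Thus for some $t$ the points $x_n=h_t(y_n)$ form a $p$-Cauchy sequence, which converges to some $x\in X$. Again $d(y_n,x_n)\le4r(y_n)\to0$, so $y_n\to x$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{remark}
In \cite{Ba}, assertion (1) is proved for compact $X$. In \cite{BB} it is proved for those complete admissible metrics that dominate $d$ uniformly on $X$. Lemma~\ref{l:complete} needs neither restriction. An isometric extensor that preserves all complete admissible metrics, with no claim of linearity, was constructed by Ishiki \cite{Is}.
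\end{remark}

\end{document}
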